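\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bl}{\boldsymbol{l}}
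\newcommand{\ol}{\overline}

\begin{document}

\title{Generic representations of $\GL_n(F)$ distinguished by an orthogonal involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of odd residue characteristic. For every irreducible generic representation $\pi$ of $\GL_n(F)$, and more generally for every standard module, we compute the dimension of $\Hom_H(\pi,1)$ for each orthogonal subgroup $H$, and we show that the higher Ext groups vanish. For discrete series the answer is a weighted count of quadratic forms over a tame extension of $F$. It contains the results of Zou on supercuspidal representations and of Wang--Zou on the Steinberg representation. As a consequence, every irreducible representation has multiplicity at most $4^n$ in the space of smooth functions on invertible symmetric matrices, and this bound is attained.
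\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a non-archimedean local field of characteristic different from $2$, with residue characteristic $p$. The group $G=G_n=\GL_n(F)$ acts on the set $\cS$ of its symmetric elements by $x\cdot g={}^tgxg$. The orbits are the isometry classes of $n$-dimensional quadratic forms $q$. Hence, for a smooth representation $\pi$ of $G$,
\begin{equation}\label{eqtotal}
\Hom_G(\pi,\mathcal C^\infty(\cS))\simeq\bigoplus_q\Hom_{\Or(q)}(\pi,1).
\end{equation}
One says that $\pi$ is distinguished by $\Or(q)$ if the corresponding summand is non-zero. Jacquet \cite{Jac} proposed that these spaces are governed by the metaplectic double cover of $G$. Wang and Zou \cite[Conjecture 1.1]{WZ} predict that the multiplicity of a tempered $\pi$ is the sum of the squares of the Whittaker dimensions of its preimages under the metaplectic correspondence.

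Suppose that $p\neq2$. Following work of Hakim--Mao \cite{HM}, Hakim--Lansky \cite{HL} and Hakim \cite{Hak}, Zou \cite{Zou} determined each summand of \eqref{eqtotal} for all supercuspidal $\pi$. The total dimension is $4$ or $0$, according as the central character $\omega_\pi$ is trivial at $-1$ or not. Wang and Zou \cite{WZ} then treated the Steinberg representation by means of harmonic cochains on the building, and found the total dimension $(n+1)^2$. Its distinction for more general symmetric spaces is studied by Shtotland \cite{Sht}. Representations induced from supercuspidal data in general position are accessible by Mackey theory; see \cite{Val} and \cite[\S1.2]{WZ}. To our knowledge, the multiplicities of the other discrete series in arbitrary rank were not known, nor was a criterion for their distinction.

In this article we solve the problem for all generic representations. The analogous problem for unitary groups was settled by Feigon--Lapid--Offen \cite{FLO} and Beuzart-Plessis \cite{BP} with the help of a comparison of trace formulae. Our argument is local.

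\subsection{Statement of the main theorems}

Let $\rho$ be a supercuspidal representation of $G_r$. As in \cite{Zou}, let $d$ be the degree of its endo-class, write $r=md$, let $T$ be its tame parameter field, and let $T_m/T$ be unramified of degree $m$. Denote by $\St_k(\rho)$ the essentially square integrable representation of $G_{kr}$ attached to the segment of length $k$ centred at $\rho$. All essentially square integrable representations are of this form.

Write $i(W)$ for the Witt index of a quadratic form $W$. If $W$ is defined over $T_m$, write $\tr_*W$ for the form $\tr_{T_m/F}\circ W$ over $F$.

\begin{theorem}\label{thmds}
Assume $p\neq2$. Let $q$ be a quadratic form of dimension $kr$ over $F$.
\begin{enumerate}
\item If $\omega_\rho(-1)=1$, then
$$\dim\Hom_{\Or(q)}(\St_k(\rho),1)=\sum_W\binom{i(W)+2}{2},$$
where $W$ runs over the isometry classes of $k$-dimensional quadratic forms over $T_m$ such that $\tr_*W$ is Witt equivalent to $q$.
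\item If $\omega_\rho(-1)=-1$, this dimension is $1$ when $k$ is even and $q$ is hyperbolic, and it is $0$ otherwise.
\end{enumerate}
\end{theorem}

For $k=1$ this is a reformulation of \cite[Theorems 1.1 and 1.3]{Zou}. For the trivial character $\rho$ of $G_1$ it is the formula of \cite[Theorem 1.2]{WZ} for $\Or(q)$, which our proof does not use.

By a \emph{standard module} we mean a product $\delta_1\times\dots\times\delta_l$ of essentially square integrable representations with non-increasing central exponents. Every irreducible generic representation, in particular every tempered one, is a standard module \cite[Theorem 9.7]{Zel}.

\begin{theorem}\label{thmstd}
Let $p$ be arbitrary and let $\pi=\delta_1\times\dots\times\delta_l$ be a standard module, where $\delta_j$ is a representation of $G_{n_j}$. Then $\Ext^i_{\Or(q)}(\pi,1)=0$ for all $q$ and all $i>0$, and
$$\Hom_{\Or(q)}(\pi,1)\simeq\bigoplus_{\substack{q_1\perp\dots\perp q_l\simeq q\\ \dim q_j=n_j}}\ \bigotimes_{j=1}^l\Hom_{\Or(q_j)}(\delta_j,1),$$
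the sum being over tuples of isometry classes.
\end{theorem}

For $\delta=\St_k(\rho)$ put $c(\delta)=\sum_{j=0}^k\omega_\rho(-1)^j$. This number is $k+1$, $1$ or $0$, and it is non-zero exactly when $\omega_\delta(-1)=1$.

\begin{theorem}\label{thmgeneric}
Assume $p\ne2$ and let $\pi=\delta_1\times\dots\times\delta_l$ be a standard module. Then
$$\dim\Hom_G(\pi,\mathcal C^\infty(\cS))=\prod_{j=1}^lc(\delta_j)^2 .$$
Moreover the following are equivalent:
\begin{enumerate}
\item $\pi$ is distinguished by some orthogonal group;
\item $\pi$ is distinguished by the split orthogonal group;
\item $\omega_{\delta_j}(-1)=1$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corbound}
Assume $p\neq2$. Let $\pi$ be any irreducible representation of $G_n$, written as the Langlands quotient of $\delta_1\times\dots\times\delta_l$. Then
$$\dim\Hom_G(\pi,\mathcal C^\infty(\cS))\le\prod_jc(\delta_j)^2\le4^n.$$
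The value $4^n$ is attained by every irreducible unramified principal series.
\end{corollary}

Theorem \ref{thmgeneric} evaluates, for all tempered representations, the dimension that Wang and Zou compare with Whittaker dimensions. We do not study the covering group here; for that side see \cite{ZouGG}. In \S\ref{subsecvariant} we also treat the Zelevinsky duals of discrete series, and the Steinberg representation for $p=2$. We do not determine the multiplicities of general non-generic representations, nor those of $\St_k(\rho)$ when $p=2$, $r>1$ and $\omega_\rho(-1)=1$.

\subsection{Sketch of the proof and the structure of the article}

Sections 2 and 3 contain notation and facts on quadratic forms. In Section 4 we show that standard modules have no higher $\Or(q)$-homology, so that their multiplicities are Euler characteristics. The idea of replacing a multiplicity by an Euler characteristic is due to Prasad \cite{Pra}; see also \cite{AS}. The orbit-by-orbit computation of homology follows Blanc--Delorme \cite{BD} and Yang \cite{Yan}. This section already gives Theorem \ref{thmstd} and Theorem \ref{thmds}(2).

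Theorem \ref{thmds}(1) needs more. The relevant Bernstein component of $\mathcal C_c^\infty(\cS)$ is a module $P$ over an affine Hecke algebra of type $\GL_k$. In Section 5 we describe $P$ over the finite Hecke algebra, starting from the selfdual simple characters and the double coset lemma of \cite{Zou}, which go back to methods of S\'echerre \cite{Sec}.

We never compute the action of the affine generator. Instead, in Section 6 we consider the part $P^+$ of $P$ supported on integral forms, and we deduce from its growth that it is finitely generated over the positive part of the Hecke algebra. The Euler characteristics can then be read off from the graded trace of a $k$-cycle on $P^+$. Up to scaling by squares only four orbits contribute to this trace, and their contributions are given by a formula of Lusztig \cite{Lus}. The proofs are completed in Section 7.

\section{Notation}

\subsection{General notation}

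Representations are smooth and complex, and $\nu=|\det|$. We write $\times$ and $r_{(a,b)}$ for normalized parabolic induction and Jacquet functors with respect to upper triangular parabolic subgroups. The central exponent $e(\pi)$ of an irreducible $\pi$ is the real number such that $\pi\nu^{-e(\pi)}$ has unitary central character.

A \emph{form} is a non-degenerate symmetric bilinear form. Let $R_F$ be the $\mathbb Q$-algebra with basis the isometry classes $[q]$ of forms over $F$, and with product $[q][q']=[q\perp q']$. We write $h$ for the hyperbolic plane and for its class.

If $K/F$ is finite and $s:K\to F$ is a non-zero linear map, the transfer $W\mapsto s_*W=s\circ W$ defines an algebra homomorphism $R_K\to R_F$ taking hyperbolic forms to hyperbolic forms. Changing $s$ amounts to scaling all $W$ by one element of $K^\times$. Our reference for forms is \cite[Chapters VI, VII]{Lam}.

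For a representation $\pi$ of $G_n$ put
$$\cV_i(\pi)=\bigoplus_{\dim q=n}H_i(\Or(q),\pi),$$
where $H_i$ is smooth homology. The dual of the summand indexed by $q$ is $\Ext^i_{\Or(q)}(\pi,1)$. By Mackey's formula, restriction to a closed subgroup preserves projectives. Hence the $\cV_i$ are the derived functors of $\cV_0(\pi)=(\pi\otimes\mathcal C_c^\infty(\cS))_G$, and they vanish for large $i$. We call $\pi$ \emph{acyclic} if $\cV_i(\pi)=0$ for all $i>0$. When the dimensions are finite, we define elements of $R_F$ by
$$\mu(\pi)=\sum_q\dim H_0(\Or(q),\pi)\,[q],\qquad \EP(\pi)=\sum_{q,i}(-1)^i\dim H_i(\Or(q),\pi)\,[q].$$
None of this changes when $\pi$ is twisted by an unramified character.

\subsection{Segments}

For $\rho$ supercuspidal put $\rho_a=\rho\nu^a$. Let $Z[a,b]$ be the irreducible subrepresentation and $\St[a,b]$ the irreducible quotient of $\rho_a\times\rho_{a+1}\times\dots\times\rho_b$. For the segment of length $k$ centred at $0$ we write $Z_k(\rho)$ and $\St_k(\rho)$; for $k=0$ both are the trivial representation of $G_0$. The non-zero Jacquet modules for maximal parabolic subgroups are
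$$Z[a,c]\otimes Z[c+1,b]\qquad\text{and}\qquad\St[c+1,b]\otimes\St[a,c]$$
respectively. By \cite[\S2]{Zel} there are irreducible representations $L_1=\St[0,k-1],L_2,\dots,L_k=Z[0,k-1]$ and exact sequences
\begin{gather}
0\to L_a\to Z[k-a,k-1]\times\St[0,k-a-1]\to L_{a+1}\to0\qquad(1\le a<k),\label{eqhook}\\
0\to L_k\to\rho_0\times Z[1,k-1]\to L_{k-1}\to0.\label{eqhookrev}
\end{gather}

\subsection{Simple types and Hecke algebras}\label{subsectypes}

Assume $p\neq2$. Fix $\rho$ and $k$, and put $n=kr$. Let $[\fa,\beta]$ be a maximal simple stratum in $\Mat_n(F)$ carrying a simple character $\theta$ in the endo-class of $\rho$. Put $E=F[\beta]$, with uniformizer $\varpi$ and residue field $\bl$. The centralizer of $E$ is $B=\Mat_{km}(E)$, and $\fb=\fa\cap B=\Mat_{km}(\fo_E)$.

We have the usual groups $H^1\subset J^1\subset J=\fb^\times J^1$, with $J/J^1=\ol G=\GL_{km}(\bl)$. Let $\eta$ be the Heisenberg representation of $J^1$ and $\kappa$ a $\beta$-extension of $\eta$ to $J$. In level zero, $E=F$, $H^1=J^1$ and $\kappa=1$.

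We use the following standard facts; see \cite[\S\S5.5, 5.6, 7.6, 7.7]{BK}, \cite{BK2} and \cite{SZ}.

\smallskip
(H1) There is a cuspidal representation $\ol\rho$ of $\GL_m(\bl)$ with the following property. If $I$ is the representation of $\ol G$ parabolically induced from $\ol\rho^{\otimes k}$, then $\Pi=\text{c-Ind}_J^G(\kappa\otimes I)$ is a progenerator of the Bernstein block of $\St_k(\rho)$. Thus $\mathbf M(\pi)=\Hom_G(\Pi,\pi)$ is an equivalence from this block to left modules over $\cH=\mathrm{End}_G(\Pi)^{\rm op}$.

\smallskip
(H2) The algebra $\cH$ is the affine Hecke algebra of type $\GL_k$ with parameter $|\bl|^m$. It is generated by the finite Hecke algebra $\cH_0=\mathrm{End}_{\ol G}(I)^{\rm op}$ and elements $\zeta^{\pm1}$. The element $\zeta$ is supported on $J\,\mathrm{diag}(\varpi1_m,1_m,\dots,1_m)J$, and $\zeta^k$ is central and supported on $\varpi J$. Here ``supported on $\Omega$'' means that $\kappa\otimes I\subset\Pi$ is mapped into the span of its translates by elements of $\Omega$.

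In the Bernstein presentation, $\cH=\cH_0\otimes A=A\otimes\cH_0$ with $A=\C[X_1^{\pm1},\dots,X_k^{\pm1}]$, where $X_j\in\cH_0\zeta\cH_0$ and $X_1\cdots X_k\in\C^\times\zeta^k$.

\smallskip
(H3) The closed points $z$ of $\mathrm{Spec}\,A$ parametrize the $k$-tuples $(\rho^{(1)},\dots,\rho^{(k)})$ of unramified twists of $\rho$, in such a way that $\cH\otimes_A\C_z=\mathbf M(\rho^{(1)}\times\dots\times\rho^{(k)})$. A relation $\rho^{(b)}\simeq\rho^{(a)}\nu$ prescribes the ratio of the two corresponding coordinates of $z$.

\smallskip
(H4) Identify $\cH_0$-modules with representations of $\mathfrak S_k$ by Tits deformation, and write $I=\bigoplus_{\lambda\vdash k}I_\lambda\otimes\lambda$. The restriction of $\mathbf M(\St_{k_1}(\rho)\times\dots\times\St_{k_l}(\rho))$ to $\cH_0$ is induced from the sign character of $\mathfrak S_{k_1}\times\dots\times\mathfrak S_{k_l}$. The sign character of $\mathfrak S_k$ corresponds to the generalized Steinberg constituent of $I$.

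\smallskip
Write $\bl_j$ for the extension of $\bl$ of degree $j$. For a character $\vartheta$ of the elliptic torus $\bl_j^\times$ of $\GL_j(\bl)$, let $R(\vartheta)$ be the Deligne--Lusztig virtual character. Then $\ol\rho=(-1)^{m-1}R(\xi)$ for a character $\xi$ of $\bl_m^\times$ with $m$ distinct Galois conjugates. If $w_k\in\mathfrak S_k$ is a $k$-cycle, Green's formula (see \cite[\S1.3]{Hen}) reads
\begin{equation}\label{eqgreen}
\sum_{\lambda\vdash k}\tr(w_k|\lambda)\,I_\lambda=(-1)^{k(m-1)}R(\xi\circ\mathrm N_{\bl_{km}/\bl_m}).
\end{equation}

\section{Quadratic forms and finite orthogonal groups}

In this section $p\neq2$. Over a finite field of odd order there are two forms in each positive dimension, told apart by the discriminant. The same holds for unimodular forms over a local field.

The norm of an extension of finite fields takes non-squares to non-squares. Therefore, for such an extension of degree $m$, \emph{transfer by the trace takes the two forms of dimension $k$ to the two forms of dimension $km$.} The same is true for unimodular forms and an unramified extension of local fields.

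\subsection{Two generating series}

Let $K/F$ be finite. Let $u,u'\in R_K$ be the classes of the two unimodular forms of dimension one, and let $v,v'$ be their multiples by a uniformizer. Put
\begin{equation}\label{eqbk}
b_k=\begin{cases}u^k+u'^k+v^k+v'^k&\text{if $k$ is odd,}\\-2h^{k/2}&\text{if $k$ is even.}\end{cases}
\end{equation}

\begin{lemma}\label{lemseries}
In $R_K[[t]]$, with $W$ running over all isometry classes of forms over $K$,
\begin{align*}
\exp\sum_{k\ge1}(-1)^{k-1}b_k\frac{t^k}k&=\sum_W\binom{i(W)+2}2[W]\,t^{\dim W},\\
\exp\sum_{k\ge1}b_k\frac{t^k}k&=\sum_W[W]\,t^{\dim W}.
\end{align*}
\end{lemma}

\begin{proof}
Let $a$ be the class of the anisotropic unimodular plane, and put $U(t)=1+(u+u')t+at^2$. Comparing discriminants gives
$$(u+u')^2=2h+2a,\qquad a^2=h^2,\qquad(u+u')a=(u+u')uu'.$$
The first two relations give $U(t)U(-t)=(1-ht^2)^2$. The third shows that $U(t)(1-ut)(1-u't)$ is even in $t$. Hence
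$$\log U(t)=\log(1-ht^2)+\sum_{k\text{ odd}}(u^k+u'^k)t^k/k.$$
The same holds for the polynomial $U'(t)$ obtained by scaling all forms by a uniformizer, with $v,v'$ in place of $u,u'$.

By Springer's description of forms over $K$, the product $UU'$ is the sum of $[W]t^{\dim W}$ over all anisotropic $W$. Since $\sum_{k\text{ even}}b_kt^k/k=\log(1-ht^2)$, the two exponentials are $UU'/(1-ht^2)^3$ and $UU'/(1-ht^2)$. The lemma now follows from the Witt decomposition.
\end{proof}

\begin{lemma}\label{lemtame}
Let $F\subset K_0\subset K$, with $K_0/F$ separable and $K/K_0$ totally ramified of odd degree. Let $s:K\to F$ be linear and non-zero. There is a bijection $W_0\mapsto W$ from classes of forms over $K_0$ to classes of forms over $K$ which preserves dimension and Witt index, and such that $s_*W$ is Witt equivalent to $(\tr_{K_0/F})_*W_0$.
\end{lemma}

\begin{proof}
Extension of scalars of odd degree preserves anisotropy, and both Witt groups have order $16$. So $W_0\mapsto W_0\otimes K$ is a bijection preserving dimension and Witt index.

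The extension $K/K_0$ is simple and of odd degree. By Scharlau's computation there is a linear map $s_0:K\to K_0$ with $s_{0*}\langle1\rangle$ Witt equivalent to $\langle1\rangle$. Then $s_{0*}(W_0\otimes K)=W_0\otimes s_{0*}\langle1\rangle$ is Witt equivalent to $W_0$. This proves the lemma for $s=\tr_{K_0/F}\circ s_0$, and the general case follows by scaling.
\end{proof}

\subsection{A consequence of Lusztig's formula}

Let $O\subset\GL_j(\bl)$ be the orthogonal group of a form $y$ over a finite field $\bl$ of odd order. It is generated by reflections, so its characters are quadratic. If $j$ is even, let $\bl_j^1$ be the kernel of the norm from $\bl_j^\times$ to $\bl_{j/2}^\times$. If moreover $y$ is not split, then $\bl_j^1$ is conjugate to a subgroup of $\SO(y)$, as the proof below shows. We write $\mathbf 1(\cdot)$ for the truth value of a statement.

\begin{lemma}\label{lemlusztig}
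For characters $\vartheta$ of $\bl_j^\times$ and $\chi$ of $O$,
\begin{align*}
\langle R(\vartheta),\chi\rangle_O={}&(-1)^{j-1}\mathbf 1\big(\vartheta(-1)=\chi(-1)\big)\\
&+\mathbf 1\big(j\text{ is even, $y$ is not split, and }\vartheta=\chi\text{ on }\bl_j^1\big).
\end{align*}
In particular, $\chi$ occurs at most once in an irreducible cuspidal representation of $\GL_j(\bl)$.
\end{lemma}

\begin{proof}
First let $\chi=1$, and let $\mathbf T$ be the algebraic torus with points $\bl_j^\times$. By \cite[Theorem 3.3]{Lus}, restated in \cite[Theorem 1.1.1]{Hen}, the left side is a sum over the $\bl_j^\times$-orbits of forms $y'\simeq y$ whose involution preserves $\mathbf T$. Put $\mathbf S=\mathbf T\cap\Or(y')$, and let $\mathbf Z$ be the centralizer of $\mathbf S^\circ$ in $\GL_j$. The orbit contributes $(-1)^{\mathrm{rk}\,\mathbf T+\mathrm{rk}\,\mathbf Z}$ if
$$\vartheta(t)=(-1)^{\mathrm{rk}\,\mathbf Z+\mathrm{rk}\,Z_{\mathbf Z}(t)}\quad\text{for all }t\in\mathbf S(\bl),$$
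and it contributes $0$ otherwise. Here $\mathrm{rk}$ is the $\bl$-rank. The adjoint involution of $y'$ restricts to an automorphism of $\bl_j$ of order $1$ or $2$.

If the order is $1$, then $y'(a,b)=\tr(cab)$ with $c\in\bl_j^\times/\bl_j^{\times2}$, and exactly one of these two orbits is isometric to $y$. Here $\mathbf S(\bl)=\{\pm1\}$ and $\mathbf Z=\GL_j$. This gives the first term.

If the order is $2$, then $y'(a,b)=\tr(ca\bar b)$ with $c\in\bl_{j/2}^\times$. These forms make up one orbit. They are transfers of the anisotropic plane over $\bl_{j/2}$, so they are not split. Here $\mathbf S$ is connected, $\mathbf S(\bl)=\bl_j^1$ and $\mathbf Z=\mathbf T$. This gives the second term.

Now let $\chi$ be arbitrary (compare \cite{HL}). The Deligne--Lusztig character formula has the shape $R(\vartheta)(g)=\sum_t\vartheta(t)f(g,t)$. The coefficient $f(g,t)$ is independent of $\vartheta$, and it vanishes unless $t$ is conjugate to the semisimple part $g_s$.

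For $g\in O$ we have $\chi(g)=\chi(g_s)$, because unipotent elements have odd order. Moreover the elements of $O$ conjugate in $\GL_j(\bl)$ to a given $t\in\bl_j^\times$ form at most one $O$-class, because hermitian forms over a finite field are classified by their dimension. Write $\chi(t)$ for the value of $\chi$ on this class. Then $\langle R(\vartheta),\chi\rangle_O=\sum_t\vartheta(t)\chi(t)f(t)$, where $f(t)=|O|^{-1}\sum_{g\in O}f(g,t)$.

By the case $\chi=1$ and Fourier inversion, $f$ is $(-1)^{j-1}$ times the uniform probability on $\{\pm1\}$, plus, in the non-split even case, the uniform probability on $\bl_j^1$. The formula follows. The last assertion holds because cuspidal characters are of the form $(-1)^{j-1}R(\vartheta)$.
\end{proof}

\section{Homology of induced representations}\label{sechom}

In this section $p$ is arbitrary.

\subsection{The orbit filtration}

\begin{lemma}\label{lemgeom}
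Let $\pi_1,\pi_2$ be representations of $G_{n_1},G_{n_2}$. The restriction of $\pi_1\times\pi_2$ to $\Or(q)$ has a functorial finite filtration indexed by $0\le j\le\min(n_1,n_2)$, in which the piece $j=0$ is a subrepresentation. The homology of the $j$-th piece is
$$\bigoplus_{q_1\perp q_2\perp h^j\simeq q}H_*\big(G_j\times\Or(q_1)\times\Or(q_2),\ \nu\otimes r_{(j,n_1-j)}\pi_1\otimes r_{(n_2-j,j)}\pi_2\big).$$
Here $\dim q_a=n_a-j$, and $g\in G_j$ acts through $\nu(g)$, through $g$ on the first block, and through ${}^tg^{-1}$ on the last block.
\end{lemma}

\begin{proof}
Put $n=n_1+n_2$. Stratify the Grassmannian of $n_1$-dimensional subspaces $Y\subset F^n$ by the dimension $j$ of the radical $Y_0=Y\cap Y^\perp$. The stratum $j=0$ is open. By Witt's theorem, the orbits in a stratum are classified by the forms $q_1$ on $Y/Y_0$ and $q_2$ on $Y^\perp/Y_0$.

The stabilizer of $Y$ is $S=(G_j\times\Or(q_1)\times\Or(q_2))\ltimes N$, where $N$ is the unipotent radical of the stabilizer of $Y_0$ in $\Or(q)$. The image of $N$ in $G_{n_1}\times G_{n_2}$ is the product of the unipotent radicals of types $(j,n_1-j)$ and $(n_2-j,j)$. Now apply Shapiro's lemma
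$$H_*(\Or(q),\text{c-Ind}_S^{\Or(q)}\sigma)=H_*(S,\sigma\delta_S^{-1})$$
(see \cite{BD}), together with the exactness of $N$-coinvariants.

It remains to collect the powers of $\nu$ on $G_j$. The normalization of induction contributes $n/2$. Those of the two Jacquet modules contribute $(n-2j)/2$. The character $\delta_S^{-1}$ contributes $-(n-j-1)$. The sum is $1$.
\end{proof}

The piece $j=0$ and the K\"unneth formula give a natural map
\begin{equation}\label{eqopen}
\cV_*(\pi_1)\otimes\cV_*(\pi_2)\longrightarrow\cV_*(\pi_1\times\pi_2),
\end{equation}
compatible with orthogonal sums of forms.

Suppose that $\pi_1,\pi_2$ have finite length. Consider irreducible subquotients $\alpha\otimes\alpha'$ of $r_{(j,n_1-j)}\pi_1$ and $\sigma'\otimes\sigma$ of $r_{(n_2-j,j)}\pi_2$. By the theorem of Gelfand and Kazhdan, $g\mapsto\sigma({}^tg^{-1})$ is isomorphic to $\sigma^\vee$. So this pair contributes
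\begin{equation}\label{eqpiece}
H_*(G_j,\alpha\nu\otimes\sigma^\vee)\otimes\cV_*(\alpha')\otimes\cV_*(\sigma').
\end{equation}
The first factor has dual $\Ext^*_{G_j}(\alpha\nu,\sigma)$. It therefore vanishes unless $\alpha\nu$ and $\sigma$ have the same cuspidal support. We call the ordered pair $(\pi_1,\pi_2)$ \emph{separated} if these supports never agree for $j>0$. For a separated pair, \eqref{eqopen} is an isomorphism.

For a multiset $\fs$ of supercuspidal representations, let $j(\fs)$ be the largest number of disjoint pairs of the form $\{\rho,\rho\nu\}$ in $\fs$.

\begin{lemma}\label{lemrange}
Let $\pi$ have finite length, and suppose that all its irreducible subquotients have cuspidal support $\fs$. Then $\cV_i(\pi)$ is finite dimensional for all $i$, and it is zero for $i>j(\fs)$.
\end{lemma}

\begin{proof}
A supercuspidal representation is projective on restriction to $\ker\nu\supset\Or(q)$, so it is acyclic. Its $\cV_0$ is finite dimensional by \cite[Theorem 4.5]{Del}.

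We now use induction on $n$. First let $\pi=\rho\times\pi'$, with $\rho$ supercuspidal on $G_r$. Only the pieces $j=0$ and $j=r$ occur. For $j=r$, the space \eqref{eqpiece} vanishes unless $\sigma\simeq\rho\nu$. In that case its first factor has dimension one in degrees $0$ and $1$, and vanishes in other degrees. The cuspidal support $\fs'$ of $\sigma'$ satisfies $j(\fs')+1\le j(\fs)$. So the lemma holds for $\rho\times\pi'$.

An irreducible non-supercuspidal $\pi$ embeds in some $\rho\times\pi'$, with cokernel $\pi''$ say. The exact sequence $\cV_{i+1}(\pi'')\to\cV_i(\pi)\to\cV_i(\rho\times\pi')$ gives both assertions, for all $\pi$ as in the lemma, by descending induction on $i$.
\end{proof}

\subsection{Standard modules}

\begin{proposition}\label{propacyclic}
Every standard module $\delta_1\times\dots\times\delta_l$ is acyclic, and \eqref{eqopen} induces an isomorphism $\bigotimes_j\cV_0(\delta_j)\simeq\cV_0(\delta_1\times\dots\times\delta_l)$. Moreover, for every supercuspidal $\rho$,
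\begin{equation}\label{eqinverse}
\Big(\sum_{k\ge0}\mu(\St_k(\rho))t^k\Big)\Big(\sum_{k\ge0}\EP(Z_k(\rho))(-t)^k\Big)=1.
\end{equation}
\end{proposition}

\begin{proof}
We first show by induction on $k$ that $\St_k(\rho)$ is acyclic. The middle term of \eqref{eqhook} comes from a separated pair, since every exponent in its first factor exceeds every exponent in its second. Its homology in degree $b$ is therefore $\cV_b(Z_a(\rho))\otimes\cV_0(\St_{k-a}(\rho))$. By Lemma \ref{lemrange} this vanishes for $b\ge a$.

Thus, for $i\ge1$, the connecting map $\cV_{i+a}(L_{a+1})\to\cV_{i+a-1}(L_a)$ is onto. It follows that $\cV_i(L_1)$ is a quotient of $\cV_{i+k-1}(L_k)$, which is zero by Lemma \ref{lemrange}. The alternating sum of the Euler characteristics of the sequences \eqref{eqhook} now gives \eqref{eqinverse}.

Next, the pair $(\delta_1,\delta_2\times\dots\times\delta_l)$ is separated. Indeed, in the notation of \eqref{eqpiece}, the Jacquet modules of segments and the geometric lemma give $e(\alpha)\ge e(\delta_1)\ge e(\sigma)$. Induction on $l$ completes the proof.
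\end{proof}

\subsection{The representations $Z_k(\rho)$}

\begin{proposition}\label{propZ}
Let $\rho$ be a supercuspidal representation of $G_r$.
\begin{enumerate}
\item If $\cV_0(\rho)\ne0$, then $Z_k(\rho)$ is acyclic for all $k$. In particular $\rho\times\rho\nu$ and $\rho\nu\times\rho$ are acyclic.
\item If $\cV_0(\rho)=0$, then $\sum_k\mu(\St_k(\rho))t^k=(1-h^rt^2)^{-1}$, and $\mu(Z_k(\rho))=0$ for $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge3$, both $(Z[1,k-1],\rho_0)$ and $(\rho_0,Z[1,k-1])$ are separated; for the second pair this is because $\rho_{k-1}\not\simeq\rho_0\nu$. Suppose that $\cV_i(Z_{k-1}(\rho))\otimes\cV_0(\rho)=0$ for all $i\ge i_0$. Then \eqref{eqhook} with $a=k-1$ and \eqref{eqhookrev} give
$$\cV_i(L_k)\simeq\cV_{i+1}(L_{k-1})\simeq\cV_{i+2}(L_k)\qquad(i\ge i_0).$$
Since homology vanishes in large degrees, $\cV_i(Z_k(\rho))=0$ for $i\ge i_0$.

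(1) By the above with $i_0=1$, it is enough to treat $k=2$. Write $\St=\St[0,1]$ and $Z=Z[0,1]$, and let $\iota:\St\to\rho_1\times\rho_0$ be the inclusion. As $\rho_1\times\rho_0$ is acyclic, $\cV_1(Z)$ is the kernel of $\cV_0(\iota)$. Consider
$$\rho_0\times\St\xrightarrow{\,1\times\iota\,}\rho_0\times\rho_1\times\rho_0\longrightarrow\St\times\rho_0 .$$
The outer terms are irreducible and generic \cite[Theorem 9.7]{Zel}. The kernel $Z\times\rho_0$ of the second map has no generic subquotient. So the composite is an isomorphism, $1\times\iota$ is split, and $\cV_0(1\times\iota)$ is injective.

The pair $(\rho_0,\St)$ is separated. By naturality of \eqref{eqopen}, the map $1\otimes\cV_0(\iota)$ is therefore injective on $\cV_0(\rho)\otimes\cV_0(\St)$. Since $\cV_0(\rho)\neq0$, we get $\cV_1(Z)=0$. Higher degrees are covered by Lemma \ref{lemrange}.

(2) The first paragraph with $i_0=0$ gives $\cV_*(Z_k(\rho))=0$ for $k\ge3$, and the same holds for $k=1$. The space $\cV_0(Z[0,1])$ is a quotient of $\cV_0(\rho_1\times\rho_0)=0$. Hence $\cV_0(\St[0,1])=\cV_0(\rho_0\times\rho_1)$.

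In Lemma \ref{lemgeom} for $\rho_0\times\rho_1$, only the piece $j=r$ has homology, and it gives $\mu(\St_2(\rho))=h^r$. By \eqref{eqinverse}, $\EP(Z_2(\rho))=-h^r$. So the second factor in \eqref{eqinverse} is $1-h^rt^2$.
\end{proof}

\section{The orbits supporting the type}\label{secorbits}

In this section and the next we assume that $p\ne2$ and $\omega_\rho(-1)=1$, and we use the notation of \S\ref{subsectypes}. A subscript $x$ on a group denotes the stabilizer of $x\in\cS$.

\subsection{Reduction to forms over $E$}

We need two results of \cite{Zou}. They concern only a maximal simple character of $G_n$ and its Heisenberg representation. They apply here because every maximal simple character occurs in some supercuspidal representation of $G_n$. Both are trivial in level zero.

\smallskip
(Z1) \cite[Theorem 4.3 and \S4.3]{Zou} The stratum and $\theta$ can be chosen as follows. The field $E$ is embedded diagonally through an embedding $E\subset\Mat_d(F)$ independent of $k$. Put $\varepsilon_0=\mathrm{diag}(J_d,\dots,J_d)$, where $J_d$ is the antidiagonal matrix of ones. Then the anti-involution $a\mapsto\varepsilon_0^{-1}\,{}^ta\,\varepsilon_0$ preserves $\fa$, $H^1$, $J^1$, $J$ and $\theta$, and it induces the transposition on $B=\Mat_{km}(E)$.

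\smallskip
Put $\cS_B=\cS\cap\varepsilon_0B$. Its elements are the $x=\varepsilon_0\gamma$ with $\gamma\in\GL_{km}(E)$ symmetric. The form $J_d$ on $F^d\simeq E$ is $(a,b)\mapsto s_E(ab)$ for some non-zero linear map $s_E:E\to F$. Hence the isometry class of $x$ is that of $s_{E*}\gamma$.

\smallskip
(Z2) \cite[Proposition 5.3, Lemma 5.4, Proposition 5.12]{Zou} For $x\in\cS$, the space of $J^1_x$-fixed vectors in $\eta$ has dimension one if $x\cdot J$ meets $\cS_B$, and it is zero otherwise.

\begin{lemma}\label{lemorbits}
Two elements of $\cS_B$ in the same $J$-orbit are in the same $\fb^\times$-orbit. For $x\in\cS_B$, the groups $J_x$ and $\fb^\times_x$ have the same image $\ol J_x$ in $\ol G$.
\end{lemma}

\begin{proof}
Put $U^1=U^1(\fb)$. Since $J=\fb^\times J^1$, both statements follow once we show that two elements $\varepsilon_0\gamma,\varepsilon_0\gamma'$ of $\cS_B$ in the same $J^1$-orbit are in the same $U^1$-orbit.

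By \cite[(1.6.1)]{BK} we have $\gamma'\in U^1(\fa)\gamma U^1(\fa)\cap B=U^1\gamma U^1$. So the set of $(a,b)\in U^1\times U^1$ with ${}^ta\gamma b=\gamma'$, the transpose being taken in $B$, is non-empty. It is a coset of a pro-$p$-group. It is stable under $(a,b)\mapsto(b,a)$, because $\gamma$ and $\gamma'$ are symmetric. As $p$ is odd, this involution has a fixed point.
\end{proof}

Every $\fb^\times$-orbit contains an element $\gamma=\bigoplus_i\varpi^{a_i}\gamma_i$ with the $a_i$ distinct and the $\gamma_i$ unimodular. The orbit is classified by the $a_i$ and the residual forms $\ol\gamma_i$; see \cite[Proposition 3.2]{Zou}. We call the summands the Jordan blocks. For such $\gamma$,
$$\ol J_x=\Big(\prod_i\Or(\ol\gamma_i)\Big)\ltimes\ol N,$$
where $\ol N$ is the unipotent radical of the parabolic subgroup of $\ol G$ defined by the Jordan filtration. Indeed, an isometry preserves this filtration and the residual forms. Conversely, reflections lift, and the block root subgroups of $\ol N$ lift by the Cayley transform.

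The group $J_x$ acts through $\kappa$ on the line in (Z2), by a character $\chi_x$ of $\ol J_x$. Each block root subgroup of $\ol N$ has odd order and is inverted by an element of $\prod_i\{\pm1\}$. So $\chi_x$ is trivial on $\ol N$, and it is quadratic. For any representation $\sigma$ of $\ol G$ we obtain
\begin{equation}\label{eqcoinv}
(\kappa\otimes\sigma)_{J_x}\simeq(\chi_x\otimes\sigma_{\ol N})_{\prod_i\Or(\ol\gamma_i)}.
\end{equation}

\subsection{The quadratic character}

The second term in Lemma \ref{lemlusztig} is sensitive to the spinor norm. We therefore need to know more about $\chi_x$ than that it is quadratic.

\begin{lemma}\label{lemchi}
If $\gamma=\varpi^a\gamma_0$ with $\gamma_0$ unimodular, then $\chi_x$ is trivial on $\SO(\ol\gamma_0)$.
\end{lemma}

\begin{proof}
Put $g^*=x^{-1}\,{}^tg\,x$ and $\tau(g)=(g^*)^{-1}$. The element $\gamma$ normalizes $J^1$, $H^1$ and $\theta$. So by (Z1), $\tau$ preserves $J^1$ and $H^1$, and $\theta\circ\tau=\theta^{-1}$.

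The $\mathbb F_p$-space $V=J^1/H^1$ carries the non-degenerate pairing $\theta([\cdot,\cdot])$, which $\tau$ inverts. Hence the eigenspaces $V^\pm$ of $\tau$ are isotropic, and $|V^+|=|V^-|=\dim\eta$. As $p$ is odd, the preimage of $V^+$ in $J^1$ is $S=H^1J^1_x$.

Let $e\neq0$ be a vector of $\eta$ fixed by $J^1_x$. The pro-$p$-group $S$ acts on $\C e$ by a character. The vectors $\eta(y)e$, for $y$ in a set of representatives of $J^1/S\simeq V^-$, span $\eta$, so they form a basis. For $g\in\fb^\times_x$ we have $\kappa(g)\eta(y)e=\chi_x(g)\eta(gyg^{-1})e$. Since $\dim\eta$ is odd, it follows that
$$\det\kappa(g)\equiv\chi_x(g)\,\mathrm{sgn}(g|V^-)$$
modulo roots of unity of $p$-power order. Here $\mathrm{sgn}$ is the signature of a permutation.

Modulo such roots of unity, $\det\kappa$ is trivial on $J^1$. It is then trivial on the preimage of $\mathrm{SL}_{km}(\bl)$, since that group is generated by elements of order $p$. For the same reason, $\mathrm{SL}(V^-)$ acts on $V^-$ by even permutations. So it suffices to show that $\det_{\mathbb F_p}(g|V^-)=1$ when the image of $g$ lies in $\SO(\ol\gamma_0)$.

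Write $J^1=1+\mathfrak J^1$ and $H^1=1+\mathfrak H^1$. By \cite[\S3.1]{BK}, $\mathfrak J^1$ and $\mathfrak H^1$ are $\fb$-bimodules containing the radical $\fp_\fb$, and $\mathfrak J^1\mathfrak J^1\subset\mathfrak H^1$. Thus $V\simeq\mathfrak J^1/\mathfrak H^1$ is a bimodule over $\fb/\fp_\fb=\Mat_{km}(\bl)$. On it, $\tau$ acts by $w\mapsto-w^*$ and $g$ acts by $w\mapsto gwg^*$.

These formulas make sense after tensoring with any commutative $\mathbb F_p$-algebra. They make $V^-$ an algebraic representation of $\mathrm{Res}_{\bl/\mathbb F_p}\Or(\ol\gamma_0)$. Over $\ol{\mathbb F}_p$ this group is a product of orthogonal groups, so it is generated by involutions. The determinant of the representation therefore takes values in $\{\pm1\}$, and it is trivial on the identity component.
\end{proof}

\section{The Hecke module and its Euler characteristic}

\subsection{The module $P$}

Consider the right $\cH$-module
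$$P=\cV_0(\Pi)=\big(\kappa\otimes I\otimes\mathcal C_c^\infty(\cS)\big)_J=\bigoplus_{x\in\cS_B/\fb^\times}P_x,\qquad P_x=(\kappa\otimes I)_{J_x}.$$
The last decomposition comes from (Z2) and Lemma \ref{lemorbits}, and it is stable under $\cH_0$. Grouping the $x$ by their isometry class $q$ over $F$ gives a decomposition $P=\bigoplus_qP_q$ into $\cH$-modules. By (H1), for $\pi$ in the block,
\begin{equation}\label{eqtor}
H_i(\Or(q),\pi)=\Tor^\cH_i(P_q,\mathbf M(\pi)).
\end{equation}
In particular $\Tor_i^A(P,\C_z)=\cV_i(\rho^{(1)}\times\dots\times\rho^{(k)})$, in the notation of (H3).

\begin{lemma}\label{lemtorsion}
The $A$-module $P$ is finitely generated and torsion free, of rank $4^k$.
\end{lemma}

\begin{proof}
We use the following criterion of \cite{AAG}. Suppose that an algebraic subgroup $H$ has finitely many orbits on each partial flag variety of $G$, and that $\Hom_H(\pi,1)$ is finite dimensional for all irreducible $\pi$. Then $\mathcal C_c^\infty(H\backslash G)^U$ is finitely generated over the Hecke algebra of $U$, for every compact open subgroup $U$. The hypotheses hold for $H=\Or(q)$. So $P$ is finitely generated over $\cH$, and hence over $A$.

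For $z$ in general position, \eqref{eqopen} gives $P\otimes_A\C_z\simeq\cV_0(\rho)^{\otimes k}$. Since $\dim\cV_0(\rho)=4$ by \cite[Theorem 1.4]{Zou}, the rank is $4^k$.

Suppose that $P$ has an associated prime $\fp$ of height $j\ge1$. By the Auslander--Buchsbaum formula, $P_\fp$ has projective dimension $j$. Hence $\Tor_j^A(P,\C_z)\ne0$ at every closed point $z$ of the variety $Y$ defined by $\fp$.

By Lemma \ref{lemrange}, each such $z$ satisfies $\rho^{(b)}\simeq\rho^{(a)}\nu$ for $j$ disjoint pairs $(a,b)$. Each choice of $j$ pairs defines an irreducible subvariety of codimension $j$, so $Y$ is one of these subvarieties.

At a general point of $Y$ there is no other relation of this kind. Unrelated supercuspidal factors commute. So $\rho^{(1)}\times\dots\times\rho^{(k)}$ is a product of unramified twists of $\rho$, $\rho\times\rho\nu$ and $\rho\nu\times\rho$, in which each factor is separated from the product of the following ones. By Proposition \ref{propZ}(1) this product is acyclic, a contradiction.
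\end{proof}

\subsection{Integral forms}

Put $A^+=\C[X_1,\dots,X_k]$ with $\deg X_j=2$. By the Bernstein relations, $\cH^+=\cH_0\otimes A^+=A^+\otimes\cH_0$ is a graded subalgebra of $\cH$. We recover $\cH$ from it by inverting $\zeta^k$.

Let $P^+$ be the sum of the $P_x$ with $x=\varepsilon_0\gamma$ and $\gamma\in\fb$. Give $P_x$ the degree $\mathrm{val}_E(\det_B\gamma)/m$. By \eqref{eqcoinv}, $P_x=0$ unless all Jordan blocks of $\gamma$ have rank divisible by $m$. So the degrees are integers.

An element of $\cH$ supported on $JgJ$ maps $P_x$ into the part of $P$ supported on $x\cdot JgJ$. By (Z1), the set $\cS\cap\varepsilon_0\fa$ is stable under $\fa\cap G$. It now follows from (H2) that $P^+$ is a graded $\cH^+$-module, and that $P=P^+[\zeta^{-k}]$.

\begin{proposition}\label{propfg}
The $A^+$-module $P^+$ is finitely generated.
\end{proposition}

\begin{proof}
If $0\neq P_x\subset P^+$, the elementary divisors of $\gamma$ are $\varpi^{a_1},\dots,\varpi^{a_k}$, each repeated $m$ times, where $a_1\ge\dots\ge a_k\ge0$. The degree of $P_x$ is $\sum a_i$. Each tuple $(a_i)$ arises from at most $2^k$ orbits, and always $\dim P_x\le\dim I$.

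If the $a_i$ are distinct, then $I_{\ol N}$ is a sum of $k!$ copies of $\ol\rho^{\otimes k}$. In that case $\dim P_x\le k!$, by \eqref{eqcoinv} and Lemma \ref{lemlusztig}. Among the tuples with sum at most $D$, at most $\binom{D+k}k/k!$ have distinct entries, and $O(D^{k-1})$ do not. Therefore
$$\dim P^+_{\le D}\le2^kD^k/k!+O(D^{k-1}).$$

By Lemma \ref{lemtorsion}, $P^+$ contains a graded free $A^+$-module $Q_0$ of rank $4^k$. Since the variables have degree $2$,
$$\dim(Q_0)_{\le D}=4^k(D/2)^k/k!+O(D^{k-1}).$$
The leading terms agree, so $\dim(P^+/Q_0)_{\le D}=O(D^{k-1})$.

For a finitely generated graded module $Q$ with $Q_0\subset Q\subset P^+$, the Hilbert multiplicity
$$\lim_{D\to\infty}(k-1)!\,(D/2)^{1-k}\dim(Q/Q_0)_{\le D}$$
is thus a non-negative integer, bounded independently of $Q$. Choose $Q$ for which it is maximal.

Let $Q'$ be finitely generated and graded, with $Q\subset Q'\subset P^+$. By maximality, $Q'/Q$ is supported in codimension at least two. So $Q'_\fp=Q_\fp$ for all primes $\fp$ of $A^+$ of height one. As $P^+$ is torsion free and is the union of these $Q'$, we obtain
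$$P^+\subset\bigcap_{\mathrm{ht}\,\fp=1}Q_\fp=Q^{**}$$
inside $Q\otimes\mathrm{Frac}(A)$. The double dual $Q^{**}$ is finitely generated, and hence so is $P^+$.
\end{proof}

\subsection{The trace of a $k$-cycle}

Let $K/E$ be unramified of degree $m$, and put $s=s_E\circ\tr_{K/E}$. By (Z1), these do not depend on $k$. Let $b_k\in R_K$ be as in \eqref{eqbk}.

\begin{proposition}\label{propEP}
In $R_F[[t]]$ we have
$$\sum_{k\ge0}\mu(\St_k(\rho))\,t^k=\exp\sum_{k\ge1}(-1)^{k-1}s_*(b_k)\frac{t^k}k .$$
\end{proposition}

\begin{proof}
Fix $k$. All modules below are direct sums indexed by the classes $q$. We weight the summand of index $q$ by $[q]$, so that dimensions and characters take values in $R_F$.

\emph{Step 1: a finite resolution.} The algebra $\cH^+$ is noetherian, and its degree zero part $\cH_0$ is semisimple. By Proposition \ref{propfg}, $P^+$ has a minimal graded projective resolution with terms $\Sigma_i\otimes_{\cH_0}\cH^+$, where each $\Sigma_i$ is a finite dimensional graded $\cH_0$-module. Since $\cH^+/\cH^+_{>0}=\cH^+\otimes_{A^+}\C$, we have $\Sigma_i\simeq\Tor_i^{A^+}(P^+,\C)$. This is zero for $i>k$.

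Let $\varphi_y$ be the alternating sum of the graded characters of the $\Sigma_i$, where the variable $y$ records the degree. It is a class function on $\mathfrak S_k$ with values in $R_F[y]$. Inverting $\zeta^k$ gives a projective resolution of $P$ with terms $\Sigma_i\otimes_{\cH_0}\cH$. By \eqref{eqtor}, for $\pi$ of finite length in the block,
$$\EP(\pi)=\langle\varphi_1,\mathbf M(\pi)|_{\cH_0}\rangle_{\mathfrak S_k}.$$

Take $\pi=\St_{k_1}(\rho)\times\dots\times\St_{k_l}(\rho)$, which is a standard module. The left side is $\prod_j\mu(\St_{k_j}(\rho))$, by Proposition \ref{propacyclic}. By (H4), the Frobenius characteristic of $\mathbf M(\pi)|_{\cH_0}$ is the product $e_{k_1}\cdots e_{k_l}$ of elementary symmetric functions.

Write the $k$-th power sum as $\mathcal N_k(e_1,\dots,e_k)$, where $\mathcal N_k$ is Newton's polynomial. Pairing a class function with this power sum evaluates it at the $k$-cycle $w_k$. Hence
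\begin{equation}\label{eqnewton}
\mathcal N_k\big(\mu(\St_1(\rho)),\dots,\mu(\St_k(\rho))\big)=\varphi_1(w_k).
\end{equation}
By Newton's identities, it remains to prove that $\varphi_1(w_k)=s_*(b_k)$.

\emph{Step 2: the graded character.} As a graded $\cH_0$-module, $\Sigma_i\otimes_{\cH_0}\cH^+$ corresponds to $\Sigma_i\otimes\C[X_1,\dots,X_k]$ with the diagonal action of $\mathfrak S_k$. To see this, deform the parameter to $1$ through positive real values; $\cH_0$ stays semisimple, so the multiplicities in each degree are constant. The graded trace of $w_k$ on the polynomial ring is $(1-y^{2k})^{-1}$. Therefore
\begin{equation}\label{eqgraded}
\varphi_y(w_k)=(1-y^{2k})\sum_{\gamma}\tr(w_k|P_x)\,[s_{E*}\gamma]\,y^{\deg P_x},
\end{equation}
where $\gamma$ runs over the integral $\fb^\times$-orbits, $x=\varepsilon_0\gamma$, and $\tr(w_k|P_x)$ is the unweighted trace.

\emph{Step 3: the contribution of an orbit.} Put $\vartheta=\xi\circ\mathrm N_{\bl_{km}/\bl_m}$. By \eqref{eqgreen} and \eqref{eqcoinv},
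$$\tr(w_k|P_x)=(-1)^{k(m-1)}\langle R(\vartheta),\chi_x\rangle_{\ol J_x}.$$
All proper Jacquet modules of the virtual character $R(\vartheta)$ vanish, because the torus is elliptic. So this number is zero unless $\gamma=\varpi^a\gamma_0$ with $\gamma_0$ unimodular.

In that case we apply Lemma \ref{lemlusztig} with $j=km$. The element $-1$ acts on $\kappa\otimes I$ by $\omega_\rho(-1)^k=1$, so $\vartheta(-1)=\chi_x(-1)$. If $km$ is even and $\ol\gamma_0$ is not split, then $\chi_x$ is trivial on $\bl_{km}^1$ by Lemma \ref{lemchi}.

The character $\vartheta$ is trivial on $\bl^1_{km}$ exactly when it is fixed by $\mathrm{Gal}(\bl_{km}/\bl_{km/2})$. Its Galois orbit has length $m$, so this happens exactly when $k$ is even. We conclude that
$$\tr(w_k|P_x)=\begin{cases}1&\text{if $k$ is odd,}\\-1&\text{if $k$ is even and $\gamma_0$ is hyperbolic,}\\0&\text{if $k$ is even and $\gamma_0$ is not hyperbolic.}\end{cases}$$

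The degree of this $P_x$ is $ka$, and $[s_{E*}(\varpi^a\gamma_0)]$ depends on $a$ only through its parity. The factor $1-y^{2k}$ in \eqref{eqgraded} thus reduces the sum to the four orbits with $a\in\{0,1\}$.

For $k$ even we get $\varphi_1(w_k)=-2h^{kr/2}=s_*(b_k)$. For $k$ odd, $u^k$ and $u'^k$ are the two unimodular forms of dimension $k$ over $K$. By the opening remark of Section 3, the four forms $\varpi^a\gamma_0$ are then the transfers to $E$ of $u^k,u'^k,v^k,v'^k$. So again $\varphi_1(w_k)=s_*(b_k)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Discrete series and standard modules}

Theorem \ref{thmstd} is the dual of Proposition \ref{propacyclic}.

If $\omega_\rho(-1)=-1$, then $\cV_0(\rho)=0$, because $-1$ lies in every orthogonal group. So Theorem \ref{thmds}(2) follows from Proposition \ref{propZ}(2).

If $\omega_\rho(-1)=1$, then Proposition \ref{propEP} and Lemma \ref{lemseries} give
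$$\mu(\St_k(\rho))=\sum_{\dim_KW=k}\binom{i(W)+2}2[s_*W].$$
The field $K$ is totally ramified over its subfield $T_m$, of degree a power of $p$. Lemma \ref{lemtame} with $K_0=T_m$ now gives Theorem \ref{thmds}(1).

\subsection{The total multiplicity}

Apply the homomorphism $R_F\to\mathbb Q$ sending every $[q]$ to $1$. When $\omega_\rho(-1)=1$, the proof of Lemma \ref{lemseries} shows that $\sum_k\mu(\St_k(\rho))t^k$ becomes
$$\frac{(1+t)^4}{(1-t^2)^3}=\frac{1+t}{(1-t)^3}=\sum_{k\ge0}(k+1)^2t^k.$$
When $\omega_\rho(-1)=-1$, it becomes $(1-t^2)^{-1}$. Together with \eqref{eqtotal} and Theorem \ref{thmstd}, this proves the formula in Theorem \ref{thmgeneric} and the equivalence of (1) and (3). Clearly (2) implies (1).

Assume (3). We claim that each $\delta_j=\St_k(\rho)$ is distinguished by $\Or(q_j)$ for some $q_j$ whose anisotropic part has dimension at most one. For $k$ even, Theorem \ref{thmds} shows that $q_j$ may be taken hyperbolic. For $k$ odd we have $\omega_\rho(-1)=1$. The claim then holds for $k=1$ by \cite[Corollary 1.2]{Zou}, and it follows for all odd $k$ by adding hyperbolic planes to $W$ in Theorem \ref{thmds}(1).

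Scaling $q_j$ does not change $\Or(q_j)$. So we may arrange that the non-zero anisotropic parts are alternately $\langle1\rangle$ and $\langle-1\rangle$. Then $\Or(q_1\perp\dots\perp q_l)$ is split, and (2) follows from Theorem \ref{thmstd}. This completes the proof of Theorem \ref{thmgeneric}.

Corollary \ref{corbound} follows, since invariant linear forms on a quotient pull back injectively, and $(k+1)^2\le4^k$.

\subsection{Two variants of the main theorems}\label{subsecvariant}

\begin{theorem}
Assume $p\ne2$, let $k\geq1$, and let $q$ have dimension $kr$. If $\omega_\rho(-1)=1$, then $\dim\Hom_{\Or(q)}(Z_k(\rho),1)$ is the number of classes of $k$-dimensional forms $W$ over $T_m$ such that $\tr_*W$ is Witt equivalent to $q$. If $\omega_\rho(-1)=-1$, this dimension is $0$.
\end{theorem}

\begin{proof}
In the first case $\mu(Z_k(\rho))=\EP(Z_k(\rho))$, by Proposition \ref{propZ}(1). Now combine \eqref{eqinverse}, Proposition \ref{propEP}, the second identity of Lemma \ref{lemseries}, and Lemma \ref{lemtame}. The second case is contained in Proposition \ref{propZ}(2).
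\end{proof}

\begin{theorem}
Let $p$ be arbitrary. Then Theorem \ref{thmds}(2) holds. Moreover, if $\chi$ is a character of $F^\times$ with $\chi(-1)=1$, then
$$\sum_{n\ge0}\mu(\St_n(\chi))\,t^n=\Big(\sum_q[q](-t)^{\dim q}\Big)^{-1}.$$
In particular, with $N=|F^\times/F^{\times2}|$,
$$\sum_{n\ge0}\dim\Hom_{G_n}(\St_n(\chi),\mathcal C^\infty(\cS))\,t^n=\frac{1+t}{(1-t)(1-(N-2)t+t^2)}.$$
\end{theorem}

\begin{proof}
Section \ref{sechom} makes no assumption on $p$, which gives the first statement. The character $Z_n(\chi)$ is trivial on every $\Or(q)$, and it is acyclic by Proposition \ref{propZ}(1). So the first formula is \eqref{eqinverse}.

The numbers of forms of dimension $0,1,2,3,4,\dots$ are $1,N,2N-1,2N,2N,\dots$. Their generating series is $(1+t)(1+(N-2)t+t^2)/(1-t)$, which gives the second formula.
\end{proof}

For $F=\mathbb Q_2$ and $n=1,2,3$ the multiplicities are $8$, $49$ and $288$. So the hypothesis $p\ne2$ cannot be dropped from Theorem \ref{thmds}(1), from the formula in Theorem \ref{thmgeneric}, or from Corollary \ref{corbound}.

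\begin{remark}
Choose a character $\chi$ of $F^\times$ with $\chi(-1)=-1$. Then
$$\Hom_{\SO(q)}(\pi,1)=\Hom_{\Or(q)}(\pi,1)\oplus\Hom_{\Or(q)}(\pi\otimes(\chi\circ\det),1).$$
So our theorems also give the multiplicities for special orthogonal groups. For the Steinberg representation, Theorem \ref{thmds}(2) shows that the second summand is a line whenever $n$ is even and $q$ is hyperbolic. The arXiv version of \cite[Theorem 1.2]{WZ} records this extra linear form only for $n=2$. For even $n\geq4$ our result therefore differs from the statement made there about the split group $\SO(q)$. The results for $\Or(q)$ agree.
\end{remark}

\end{document}
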